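\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Ki}{\mathsf{K}^{\infty,\mathrm{b}}}
\newcommand{\Kp}{\mathsf{K}^{+,\mathrm{b}}}
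\newcommand{\Km}{\mathsf{K}^{-,\mathrm{b}}}
\newcommand{\Ka}{\mathsf{K}^{\infty,\emptyset}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\T}{\operatorname{T}_2}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Pj}{\operatorname{\mathsf{Proj}}}
\newcommand{\pj}{\operatorname{\mathsf{proj}}}
\newcommand{\Ij}{\operatorname{\mathsf{Inj}}}
\newcommand{\CM}{\operatorname{\mathsf{CM}}}
\newcommand{\LCM}{\operatorname{\mathsf{LCM}}}
\newcommand{\Mor}{\operatorname{\mathsf{Mor}}}
\newcommand{\idarr}{\xrightarrow{1}}

\title{Marked complexes and Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an Iwanaga-Gorenstein ring. Iyama, Kato and Miyachi proved that
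complexes of finitely generated projective $R$-modules with bounded homology,
taken modulo bounded complexes, form a category equivalent to the stable
category of Cohen-Macaulay $\T(R)$-modules. We give a short proof.
Complexes with a suitable marked subcomplex form the bounded derived category
of $\T(R)$, and modulo bounded complexes the marking can be forgotten.
The same argument treats arbitrary projective modules, injective modules and
Frobenius categories.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\cB$ be an additive subcategory of an abelian category $\cA$, and let
$\Ki(\cB)$ be the homotopy category of complexes over $\cB$ with bounded
homology. Such a complex may be infinite in both directions. This paper concerns
the Verdier quotient $(\Ki/\Kb)(\cB)$ by the bounded complexes, for the
following rings and modules.

\begin{defn}
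A two-sided Noetherian ring $R$ is \emph{Iwanaga-Gorenstein} if both $R_R$ and
${}_RR$ have finite injective dimension. Its \emph{Cohen-Macaulay} and
\emph{large Cohen-Macaulay} modules form the categories
\begin{align*}
\CM R&=\{M\in\fmod R\mid \Ext_R^{>0}(M,R)=0\},\\
\LCM R&=\{M\in\Mod R\mid \Ext_R^{>0}(M,\Pj R)=0\}.
\end{align*}
\end{defn}

For complexes that are infinite to the left only, the quotient
$(\Km/\Kb)(\pj R)$ is equivalent to the stable category $\underline{\CM}R$.
This is Buchweitz's theorem \cite{Bu}; see also \cite{KV,Ri,Ha}, and \cite{Be}
for large modules. Iyama, Kato and Miyachi discovered that a second infinite
tail replaces $R$ by the ring $\T(R)$ of upper triangular $2\times2$ matrices.
Our purpose is to give a simple proof of their theorem.

\begin{thm}[{\cite[Theorem 0.7]{IKM}}]\label{main}
If $R$ is Iwanaga-Gorenstein, then $\T(R)$ is Iwanaga-Gorenstein and there are
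triangle equivalences
\begin{align*}
\underline{\CM}\T(R)&\simeq(\Ki/\Kb)(\pj R),\\
\underline{\LCM}\T(R)&\simeq(\Ki/\Kb)(\Pj R)\simeq(\Ki/\Kb)(\Ij R).
\end{align*}
\end{thm}

We also recover the other main result of \cite{IKM}, which uses the following
notion.

\begin{defn}
Two triangulated subcategories $\cU,\cV$ of a triangulated category $\cD$ form
a \emph{stable t-structure} $(\cU,\cV)$ if $\Hom(\cU,\cV)=0$ and each object
of $\cD$ is the middle term of a triangle $U\to X\to V\to\Sigma U$ with
$U\in\cU$, $V\in\cV$. A \emph{triangle of recollements} is a triple
$(\cU,\cV,\cW)$ whose three cyclically consecutive pairs are stable
t-structures.
\end{defn}

\begin{thm}[{\cite[Theorem 0.5 and \S5]{IKM}}]\label{triangle}
Let $R$ be Iwanaga-Gorenstein and let $\cB$ be $\pj R$, $\Pj R$ or $\Ij R$.
Then $\bigl((\Kp/\Kb)(\cB),\,(\Km/\Kb)(\cB),\,\Ka(\cB)\bigr)$ is a triangle of
recollements in $(\Ki/\Kb)(\cB)$.
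\end{thm}

For $\Pj R$ and $\Ij R$, the 2009 version of \cite{IKM} assumes that some
bimodule complex is an injective resolution of $R$ on both sides. We do not need
this assumption, but claim no priority for removing it; compare
\cite[\S6.1]{JK2}.

The proof of Theorem \ref{main} in \cite{IKM} first describes the
Cohen-Macaulay $\T(R)$-modules as morphisms between Cohen-Macaulay
$R$-modules. It attaches a complex to each such morphism by splicing a
resolution with a coresolution, and verifies that this defines a triangle
functor. It then constructs triangles of recollements on both sides and compares
them by a general criterion. The large case also rests on the equivalence of
Iyengar and Krause \cite{IK}. J{\o}rgensen and Kato \cite{JK1} extended this
method to commutative rings with a dualizing complex. For later treatments of
the stable t-structures see \cite{JK2,ZZ}, and for a general method of
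computing Verdier quotients see \cite{IY}.

We go in the opposite direction, by the functor
\[
X\longmapsto(\tau_{\geq0}X\subset X),
\]
where $\tau_{\geq 0}$ is brutal truncation and the pair is read as a complex of
$\T(R)$-modules. Call a termwise split subcomplex $V\subset X$ a
\emph{marking} if it is zero in low degrees and all of $X$ in high degrees.
The proof consists of two observations.
\begin{enumerate}
\item Any two markings of $X$ agree in almost all degrees. Hence forgetting
the marking is an equivalence modulo bounded complexes
(Proposition \ref{forget}).
\item Over an Iwanaga-Gorenstein ring, modules can be resolved by projectives
in either direction. Hence marked complexes form the bounded derived category
of $\T(R)$ (Proposition \ref{derived}).
\end{enumerate}
Together they identify $\Ki/\Kb$ with the singularity category of $\T(R)$.
We need no description of the Cohen-Macaulay $\T(R)$-modules, no comparison of
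recollements and no dualizing complex. A reader who grants Buchweitz's theorem
needs only Sections \ref{sec:marked} and \ref{sec:gor}. To keep the paper
self-contained, Section \ref{sec:cm} proves Theorem \ref{triangle} and deduces
Buchweitz's theorem from it. Section \ref{sec:frob} treats Frobenius
categories.

Several ingredients are borrowed. The brutal filtration is used to produce
filtered complexes in \cite[\S3.1]{BBD}. Brutal truncation becomes a functor
modulo bounded complexes in \cite{Bu} and \cite[Theorem 3.1]{BJO}. Homotopy
categories of split monomorphisms are studied in \cite{IKM2}. The arguments of
Section \ref{sec:gor} are standard in Gorenstein homological algebra, and those
of Section \ref{sec:cm} essentially follow \cite{IKM}. To our knowledge, the
proof of Theorem \ref{main} through (1) and (2) is new.

\medskip
\noindent{\bf Conventions }
Modules are right modules. We write $\Mod R$, $\fmod R$, $\Pj R$, $\pj R$ and
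$\Ij R$ for all, finitely presented, projective, finitely generated projective
and injective modules. Subcategories are full, and additive subcategories of
$\cA$ are closed under isomorphisms. Inside $\Ki(\cB)$, the bounded below,
bounded above and acyclic complexes form $\Kp(\cB)$, $\Km(\cB)$ and $\Ka(\cB)$.
The complexes with bounded homology form $\Db(\cA)\subset\D(\cA)$. We write
$\Hom_{\K}$ and $\Hom_{\D}$ for morphisms in homotopy and derived categories,
$Z^i$ for cycles, and $\langle\mathcal C\rangle$ for the smallest triangulated
subcategory that contains $\mathcal C$ and is closed under isomorphisms.
The truncations $\tau_{\geq n}X$ and $\tau_{\leq n}X$ replace the terms outside
the indicated range by zero.

The Verdier quotient $\cD/\cS$ is the localization at the morphisms whose cone
is isomorphic to an object of $\cS$. We recall that
\begin{equation}\label{orth}
\Hom_{\cD}(X,Y)=\Hom_{\cD/\cS}(X,Y)\quad\text{if }
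\Hom_{\cD}(X,\cS)=0\text{ or }\Hom_{\cD}(\cS,Y)=0.
\end{equation}

\section{Marked complexes}\label{sec:marked}

In this section we prove the two observations above, for an additive
subcategory $\cB$ of an abelian category $\cA$. Let $\Mor\cA$ be the abelian
category whose objects are the morphisms $(M\to N)$ of $\cA$. Let $\cB_2$ be
its additive subcategory of objects isomorphic to
$(B\idarr B)\oplus(0\to B')$ with $B,B'\in\cB$.

\begin{defn}
A \emph{marking} of $X\in\Ki(\cB)$ is a subcomplex $V\subset X$ such that
$(V^i\subset X^i)\in\cB_2$ for all $i$, and
\[
V^i=0\quad(i\ll0),\qquad V^i=X^i\quad(i\gg0).
\]
We call $(V\subset X)$ a \emph{marked complex} and regard it as a complex over
$\cB_2$. Let $\M(\cB)\subset\K(\cB_2)$ be the homotopy category of marked
complexes.
\end{defn}

Thus chain maps and homotopies of marked complexes are those of the underlying
complexes that respect the markings. Marked complexes are closed under shifts
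and cones, so $\M(\cB)$ is triangulated, and it contains $\Kb(\cB_2)$. Note that
$V\in\Kp(\cB)$ and $X/V\in\Km(\cB)$. Every $X\in\Ki(\cB)$ gives marked
complexes
\[
\sigma_nX:=(\tau_{\geq n}X\subset X),
\]
and every marking of $X$ contains $\tau_{\geq n}X$ for $n\gg0$.

\begin{lem}\label{almost}
If a chain map $f$ over an additive category is invertible in almost all
degrees, then $\Cone(f)$ is homotopy equivalent to a bounded complex.
\end{lem}

\begin{proof}
Choose $n>0$ with $f^i$ invertible for $|i|\geq n$. Brutal truncation gives
$\Cone(f)$ a termwise split filtration whose three factors are the cones of the
parts of $f$ in degrees $i\geq n$, $|i|<n$ and $i\leq-n$. The outer two are
contractible and the middle one is bounded.
\end{proof}

\begin{prop}\label{forget}
The functor $(V\subset X)\mapsto X$ induces a triangle equivalence
\[
\pi:\overline{\M}:=\M(\cB)/\Kb(\cB_2)\longrightarrow(\Ki/\Kb)(\cB),
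\]
with quasi-inverse $X\mapsto\sigma_0X$.
\end{prop}

\begin{proof}
Clearly $\pi$ is a well-defined triangle functor. If $V\subset V'$ are two
markings of $X$, then by Lemma \ref{almost} the identity of $X$ gives an
isomorphism
\begin{equation}\label{change}
(V\subset X)\xrightarrow{\ \sim\ }(V'\subset X)\quad\text{in }\overline{\M}.
\end{equation}

The assignment $\sigma_0$ is an additive functor on chain maps. We show that it
descends to the quotients. For a chain map $f:X\to Y$, consider the composite
\[
f':\sigma_1X\longrightarrow\sigma_0X\xrightarrow{\ \sigma_0f\ }\sigma_0Y,
\]
whose first arrow is invertible in $\overline{\M}$. A null-homotopy of $f$ maps
$\tau_{\geq1}X$ into $\tau_{\geq0}Y$, so it is a null-homotopy of $f'$. Hence
$\sigma_0$ is a functor $\Ki(\cB)\to\overline{\M}$. It sends bounded complexes
to zero. Since $\Cone(f)^i=X^{i+1}\oplus Y^i$, we have
\[
\Cone(f')=\sigma_0\Cone(f).
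\]
So if $\Cone(f)$ is isomorphic to a bounded complex, then $f'$ and $\sigma_0f$
are invertible in $\overline{\M}$. Therefore $\sigma_0$ induces a functor
$\sigma:(\Ki/\Kb)(\cB)\to\overline{\M}$, and $\pi\sigma$ is the identity.

For a marked complex $(V\subset X)$ and $n\gg0$, \eqref{change} gives
isomorphisms
\[
\sigma_0X\xleftarrow{\ \sim\ }\sigma_nX\xrightarrow{\ \sim\ }(V\subset X).
\]
The composite is independent of $n$, as both arrows are compatible with
$\sigma_{n+1}X\to\sigma_nX$. It commutes with any chain map of marked
complexes: take $n$ large enough for both source and target. It then commutes
with all fractions too. Thus $\sigma\pi$ is isomorphic to the identity.
\end{proof}

The second observation needs a hypothesis on $\cB$.

\begin{defn}
We say that $\cB$ \emph{resolves $\cA$ on both sides} if the following hold.
\begin{enumerate}
\item[(R1)] Each object of $\Db(\cA)$ is isomorphic to a complex in $\Km(\cB)$,
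and also to a complex in $\Kp(\cB)$.
\item[(R2)] For $X,Y\in\Ki(\cB)$, the map $\Hom_{\K}(X,Y)\to\Hom_{\D}(X,Y)$ is
bijective whenever $X$ is bounded above or $Y$ is bounded below.
\end{enumerate}
\end{defn}

\begin{prop}\label{derived}
If $\cB$ resolves $\cA$ on both sides, then the canonical functor
$\M(\cB)\to\Db(\Mor\cA)$ is a triangle equivalence.
\end{prop}

\begin{proof}
For a marked complex $(V\subset X)$, put $U=X/V$. The sequence of marked
complexes
\begin{equation}\label{split}
0\to(V\subset V)\to(V\subset X)\to(0\subset U)\to0
\end{equation}
is termwise split exact, so it gives a triangle in $\M(\cB)$. By the five
lemma, it suffices to check full faithfulness on morphisms from $(V\subset V)$
and from $(0\subset U)$ to a marked complex $(W\subset Y)$.

The functors $M\mapsto(M\idarr M)$ and $N\mapsto(0\to N)$ are left adjoint to
the functors taking the source and the target of a morphism, respectively. All
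four are exact. Hence the adjunctions pass, with the same units and counits, to
homotopy and derived categories. For both $\Hom_{\K}$ and $\Hom_{\D}$ we obtain
compatible isomorphisms
\begin{align*}
\Hom\bigl((V\subset V),(W\subset Y)\bigr)&\cong\Hom(V,W),\\
\Hom\bigl((0\subset U),(W\subset Y)\bigr)&\cong\Hom(U,Y).
\end{align*}
Since $W$ is bounded below and $U$ is bounded above, (R2) shows that the
functor is fully faithful.

Its essential image is therefore a triangulated subcategory. By (R1) it
contains $(M\idarr M)$ and $(0\to M)$ for every $M\in\cA$. Now use the exact
sequence
\[
0\to(0\to N)\to(M\xrightarrow{\alpha}N)\to(M\to0)\to0.
\]
Taking $\alpha=1_M$ shows that the image contains $(M\to0)$. Taking $\alpha$
arbitrary then shows that it contains $\Mor\cA$, which generates
$\Db(\Mor\cA)$.
\end{proof}

This equivalence identifies $\Kb(\cB_2)$ with $\langle\cB_2\rangle$. Combining
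the two propositions, we obtain the main result of this section.

\begin{thm}\label{abstract}
If $\cB$ resolves $\cA$ on both sides, then $X\mapsto(\tau_{\geq0}X\subset X)$
induces a triangle equivalence
\[
(\Ki/\Kb)(\cB)\simeq\Db(\Mor\cA)/\langle\cB_2\rangle.
\]
\end{thm}

\section{Resolutions over Iwanaga-Gorenstein rings}\label{sec:gor}

In this section we check (R1) and (R2). Let $R$ be Iwanaga-Gorenstein, with
self-injective dimension at most $d$ on both sides. We quote the following
classical fact, which is needed only for infinitely generated modules.

\begin{thm}[{\cite{Iw}, \cite[Theorem 9.1.10]{EJ}}]\label{iwanaga}
Projective $R$-modules have injective dimension at most $d$, and injective
$R$-modules have projective dimension at most $d$.
\end{thm}

\begin{lem}\label{acyclic}
Let $A$ be an acyclic complex of projective modules, and $P$ a projective
module. Then $\Ext_R^{>0}(Z^iA,P)=0$ for all $i$, and $\Hom_R(A,P)$ is acyclic.
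Moreover, $\Hom_{\K}(A,Y)=0$ for each bounded below complex $Y$ of projective
modules.
\end{lem}

\begin{proof}
For $j>0$ we have $\Ext_R^j(Z^iA,P)\cong\Ext_R^{j+d}(Z^{i+d}A,P)=0$. The case
$j=1$ shows that $\Hom_R(A,P)$ is acyclic. A null-homotopy of a chain map
$A\to Y$ is now built degree by degree, starting at the lowest term of $Y$ and
using the exactness of $\Hom_R(A,Y^i)$ at step $i$.
\end{proof}

\begin{prop}\label{both}
The category $\pj R$ resolves $\fmod R$ on both sides. Each of $\Pj R$ and
$\Ij R$ resolves $\Mod R$ on both sides.
\end{prop}

\begin{proof}
First let $\cB$ be $\pj R$ or $\Pj R$. Each $X\in\Db(\cA)$ has a projective
resolution $U\to X$ with $U\in\Km(\cB)$, and $\Hom_{\K}(U,-)=\Hom_{\D}(U,-)$ for
every $U\in\Km(\cB)$. If $X\in\Ki(\cB)$, the cone of $U\to X$ is an acyclic
complex of projectives. For $Y\in\Kp(\cB)$, Lemma \ref{acyclic} then gives
\[
\Hom_{\K}(X,Y)\cong\Hom_{\K}(U,Y)\cong\Hom_{\D}(U,Y)\cong\Hom_{\D}(X,Y).
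\]
This proves (R2). It remains to represent $X\in\Db(\cA)$ by a bounded below
complex over $\cB$.

Let $\cB=\pj R$, and put $(-)^*=\Hom(-,R)$. The complex $U^*$ has bounded
homology, since $R_R$ has finite injective dimension. Choose a projective
resolution $W\to U^*$ with $W\in\Km(\pj R^{\mathrm{op}})$. Its cone is acyclic,
and so is the dual of the cone, by Lemma \ref{acyclic} for $R^{\mathrm{op}}$.
Hence $U\cong U^{**}\to W^*$ is a quasi-isomorphism, and $W^*$ is bounded below.

Let $\cB=\Pj R$. Any bounded below complex $I$ is a quotient of a contractible
bounded below complex of projectives. Indeed, take $\bigoplus_i(P_i\idarr P_i)$,
where $P_i$ is a projective module mapping onto $I^i$, zero for $i\ll0$, and
the $i$th summand lies in degrees $i,i+1$. The kernel $\Omega I$ is bounded
below, its terms are syzygies of the terms of $I$, and
$I\cong\Sigma\Omega I$ in the derived category. Now let $I$ be a bounded below
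injective resolution of $X$. Then $X\cong\Sigma^d\Omega^dI$, and $\Omega^dI$
has projective terms by Theorem \ref{iwanaga}.

The argument for $\Pj R$, including Lemma \ref{acyclic}, uses only Theorem
\ref{iwanaga} and the existence of enough projectives and injectives. These
properties are self-dual, as are (R1) and (R2). Reversing the arrows proves the
assertion for $\Ij R$.
\end{proof}

Put $\Lambda=\T(R)$, with matrix units $e_{ij}$. Sending a module $L$ to
$(Le_{11}\xrightarrow{e_{12}}Le_{22})$ identifies $\Mod\Lambda$ with
$\Mor(\Mod R)$, and $\fmod\Lambda$ with $\Mor(\fmod R)$. Under this
identification, $\Lambda=(R\idarr R)\oplus(0\to R)$.

\begin{lem}\label{T2}
\begin{enumerate}
\item The ring $\Lambda$ is Iwanaga-Gorenstein.
\item We have $(\pj R)_2=\pj\Lambda$ and $(\Pj R)_2=\Pj\Lambda$. In
$\Db(\Mod\Lambda)$ we have $\langle(\Ij R)_2\rangle=\langle\Pj\Lambda\rangle$.
\end{enumerate}
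\end{lem}

\begin{proof}
(1) The ring $\Lambda$ is finitely generated over $R$ on each side, so it is
Noetherian. If $I$ is injective, then $(I\idarr I)$ and $(I\to0)$ are injective,
since they represent the functors sending $(M\to N)$ to $\Hom_R(N,I)$ and
$\Hom_R(M,I)$. So $(R\idarr R)$ and $(R\to0)$ have injective dimension at most
$d$. The kernel $(0\to R)$ of the epimorphism from the first to the second has
injective dimension at most $d+1$. The other side follows from
$\Lambda^{\mathrm{op}}\cong\T(R^{\mathrm{op}})$.

(2) The objects of $(\Pj R)_2$ are the split monomorphisms between projective
modules. They are summands of free $\Lambda$-modules, they include the free
$\Lambda$-modules, and they are closed under summands. The finitely generated
case is the same. Finally, $\langle\Ij R\rangle=\langle\Pj R\rangle$ in
$\Db(\Mod R)$ by Theorem \ref{iwanaga}. Apply the exact functors
$M\mapsto(M\idarr M)$ and $M\mapsto(0\to M)$.
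\end{proof}

Theorem \ref{abstract} now reads as follows.

\begin{cor}\label{sing}
There are triangle equivalences
\begin{align*}
(\Ki/\Kb)(\pj R)&\simeq\Db(\fmod\Lambda)/\langle\pj\Lambda\rangle,\\
(\Ki/\Kb)(\Pj R)&\simeq\Db(\Mod\Lambda)/\langle\Pj\Lambda\rangle
\simeq(\Ki/\Kb)(\Ij R).
\end{align*}
\end{cor}

\section{Recollements and Cohen-Macaulay modules}\label{sec:cm}

Theorem \ref{main} follows from Corollary \ref{sing} and Buchweitz's theorem
for $\Lambda$. In this section we derive Buchweitz's theorem from (R1) and
(R2). The first step, together with Proposition \ref{both}, proves Theorem
\ref{triangle}.

\begin{thm}\label{recoll}
Suppose that $\cB$ resolves $\cA$ on both sides. Then
\[
\bigl((\Kp/\Kb)(\cB),\ (\Km/\Kb)(\cB),\ \Ka(\cB)\bigr)
\]
is a triangle of recollements in $\cD=(\Ki/\Kb)(\cB)$, and there is a triangle
equivalence $\Ka(\cB)\simeq\Db(\cA)/\langle\cB\rangle$.
\end{thm}

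\begin{proof}
We omit $\cB$ from the notation. Let $V\in\Kp$, $U\in\Km$ and $A\in\Ka$.
In a fraction $V\leftarrow V'\to Y$ we may take for $V'$ the shifted cone of a
map from $V$ to a bounded complex, so that $V'\in\Kp$. The same holds for $\Km$.
Hence $\Kp/\Kb$ and $\Km/\Kb$ are full subcategories of $\cD$. A chain map
$V'\to U$ factors through the bounded complex $\tau_{\leq n}V'$ for $n\gg0$, so
$\Hom_{\cD}(V,U)=0$.

By (R2), $\Hom_{\K}(U,A)=0=\Hom_{\K}(A,V)$. This applies in particular to
bounded $U$ and $V$. So, by \eqref{orth}, morphisms to or from $A$ are the same
in $\Ki$ and in $\cD$. Thus $\Ka$ is a full subcategory of $\cD$, and
$\Hom_{\cD}(U,A)=0=\Hom_{\cD}(A,V)$.

For $X\in\Ki$, one required triangle is given by
$\tau_{\geq1}X\to X\to\tau_{\leq0}X$. By (R1) and (R2) there are
quasi-isomorphisms from an object of $\Km$ to $X$, and from $X$ to an object of
$\Kp$. Their cones lie in $\Ka$ and give the other two triangles.

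For any stable t-structure $(\cU,\cV)$, the functors $\cU\to\cD/\cV$ and
$\cV\to\cD/\cU$ are fully faithful by \eqref{orth}, and dense by definition.
Therefore
\[
\Ka\simeq\cD/(\Kp/\Kb)\simeq\Km/\Kb\simeq\Db(\cA)/\langle\cB\rangle,
\]
where the last equivalence comes from (R1) and (R2).
\end{proof}

Let $\cF$ be a Frobenius category with projective-injective objects $\cP$. Let
$\Ka(\cP,\cF)$ be the homotopy category of complexes over $\cP$ that are
\emph{acyclic in $\cF$}, that is, spliced from conflations. The comparison
theorem for projective and injective resolutions gives the standard triangle
equivalence (see \cite[\S4.4]{Kr})
\begin{equation}\label{Z0}
Z^0:\Ka(\cP,\cF)\xrightarrow{\ \sim\ }\underline{\cF}.
\end{equation}

\begin{cor}[\cite{Bu,Be}]\label{buchweitz}
For an Iwanaga-Gorenstein ring $R$ there are triangle equivalences
\[
\underline{\CM}R\simeq\Db(\fmod R)/\langle\pj R\rangle,\qquad
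\underline{\LCM}R\simeq\Db(\Mod R)/\langle\Pj R\rangle.
\]
\end{cor}

\begin{proof}
Let $(\cG,\cP)$ be $(\CM R,\pj R)$ or $(\LCM R,\Pj R)$. The category $\cG$ is
closed under extensions, and by Lemma \ref{acyclic} it contains the cycles of
all complexes in $\Ka(\cP)$. We claim that every $M\in\cG$ is such a cycle.

By (R1), $M$ is isomorphic in the derived category to some $V\in\Kp(\cP)$. Put
$C=\Cok(V^{-1}\to V^0)$, so that we have an exact sequence
\[
0\to M\to C\to V^1\to V^2\to\cdots.
\]
Splicing $\tau_{\geq1}V$ with a projective resolution of $Z^1V$ shows that
$Z^1V\in\cG$. Hence $C\in\cG$. By dimension shifting, $\Ext_R^1(C,N)=0$ for
every $N$ with a finite resolution over $\cP$. Since $\tau_{\leq0}V$ is a finite
resolution of $C$, we may take $N=\operatorname{Ker}(V^0\to C)$. So $C\in\cP$,
and splicing the displayed sequence with a projective resolution of $M$ proves
the claim.

It follows that $\cG$ is a Frobenius category with projective-injective objects
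$\cP$, and that $\Ka(\cP,\cG)=\Ka(\cP)$. Apply \eqref{Z0} and Theorem
\ref{recoll}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{T2}, $\Lambda=\T(R)$ is Iwanaga-Gorenstein. Combine Corollary
\ref{sing} with Corollary \ref{buchweitz} for $\Lambda$.
\end{proof}

\begin{rem}
As noted in \cite{IKM}, the statements about $\pj R$ remain true if
``Noetherian'' is replaced by ``coherent''. Our proof covers this case. It uses
Lemma \ref{acyclic} only for finitely generated projective modules, where
Theorem \ref{iwanaga} is not needed. Also, $\Lambda$ is coherent because
$\fmod\Lambda=\Mor(\fmod R)$ is closed under kernels, and likewise on the left.
\end{rem}

\section{Frobenius categories}\label{sec:frob}

Finally we recover the version of both theorems given in \cite[\S6]{IKM}.
Let $\cF$ be a Frobenius category with projective-injective objects $\cP$.
Let $\Ki(\cP,\cF)$ consist of the complexes over $\cP$ that agree with an object
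of $\Ka(\cP,\cF)$ in low degrees, and with a possibly different one in high
degrees. Define $\Kp(\cP,\cF)$ and $\Km(\cP,\cF)$ accordingly.

The inflations of $\cF$, with componentwise conflations, form a Frobenius
category $\Mor^{\mathrm m}\cF$ with projective-injective objects $\cP_2$
\cite[\S2]{Ch}. Taking cokernels identifies it with the category of deflations.
For an exact category $\mathcal E$, the acyclic complexes are closed under
cones, and $\D(\mathcal E)$ is the quotient of $\K(\mathcal E)$ by them
\cite{Ne}. We put $\Db(\mathcal E)=\langle\mathcal E\rangle\subset\D(\mathcal E)$.

\begin{thm}
The triple in Theorem \ref{recoll}, formed for $(\cP,\cF)$, is a triangle of
recollements in $(\Ki/\Kb)(\cP,\cF)$. Moreover, there is a triangle equivalence
\[
(\Ki/\Kb)(\cP,\cF)\simeq\underline{\Mor}^{\mathrm m}\cF.
\]
\end{thm}

\begin{proof}
Let $X$ be a complex over $\cP$ and $A$ an acyclic complex over $\cF$. By
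projectivity, every chain map $\tau_{\geq n}X\to\tau_{\geq n}A$ extends to
$X\to A$. Dually, every chain map $\tau_{\leq n}A\to\tau_{\leq n}X$ extends to
$A\to X$. Applied to the tails of a chain map, this shows that $\Ki(\cP,\cF)$
is closed under cones. It is also closed under shifts and brutal truncations.
These are the only properties of $\Ki$ used in Proposition \ref{forget}, which
therefore holds for $(\cP,\cF)$.

In $\K(\cF)$, bounded above complexes over $\cP$ are left orthogonal to the
acyclic complexes, and bounded below ones are right orthogonal to them. So
(R2) follows from \eqref{orth}. Each object of $\Ki(\cP,\cF)$ is built from a
bounded complex and shifts of a projective and an injective resolution, so it
lies in $\Db(\cF)$. By (R2), the essential images of $\Km(\cP,\cF)$ and
$\Kp(\cP,\cF)$ are triangulated subcategories. Both contain $\cF$, which proves
(R1).

The proof of Theorem \ref{recoll} now applies, with the last two triangles
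obtained as follows. For $X\in\Ki(\cP,\cF)$, extend the identity in high
degrees to a map $X\to A$ with $A\in\Ka(\cP,\cF)$. As in Lemma \ref{almost},
its cone is isomorphic to an object of $\Km(\cP,\cF)$. The other triangle is
dual. This proves the first assertion. With \eqref{Z0}, it also gives the
equivalence $\underline{\cF}\simeq\Db(\cF)/\langle\cP\rangle$ of \cite{KV}, for
every Frobenius category $\cF$.

The two exact adjunctions in the proof of Proposition \ref{derived} exist
between $\cF$ and $\Mor^{\mathrm m}\cF$. Hence marked complexes lie in
$\Db(\Mor^{\mathrm m}\cF)$ by \eqref{split}, and the same proof shows that they
embed fully faithfully. The embedding is dense by (R1) and the conflations
\[
(M\idarr M)\to(M\to N)\to(0\to N/M).
\]
We conclude that
\[
(\Ki/\Kb)(\cP,\cF)\simeq\Db(\Mor^{\mathrm m}\cF)/\langle\cP_2\rangle
\simeq\underline{\Mor}^{\mathrm m}\cF.\qedhere
\]
\end{proof}

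\end{document}
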